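\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Spc}{\mathrm{Spin}^c}

\begin{document}

\title[Stable classification of Stein fillings]
{Stable classification of Stein fillings of contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein fillings of an arbitrary contact 3-manifold are classified up to
Legendrian surgeries that preserve a given quotient $G$ of the fundamental
group. The only invariant is a spin$^c$ bordism class over $BG$, and all of
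its values occur. The proof combines Lefschetz fibrations with the stable
homology of mapping class groups.
\end{abstract}
\maketitle

\section{Introduction}\label{first}

The complex tangencies to the boundary of a compact Stein surface $W$ form a
contact structure. When this boundary is identified with a closed, connected
contact 3-manifold $(Y,\xi)$, we call $W$ a \emph{Stein filling} of $(Y,\xi)$.
Two fillings are \emph{equivalent} if some diffeomorphism between them is the
identity on $Y$ and makes the two Stein structures homotopic. (The contact
structure may move during the homotopy.) Ozbagci and Stipsicz \cite{OS} found
contact 3-manifolds with infinitely many Stein fillings, which they told apart
by first homology, and conjectured that the Euler characteristic at least takes
finitely many values. This conjecture is false \cite{BV}. Infinite families are
now known among homeomorphic simply connected fillings \cite{AEMS, AY}, among
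fillings of planar contact structures \cite{Ba} and among rational homology
balls \cite{Oz}. Complete lists of fillings exist only for special contact
manifolds.

In smooth topology, Wall \cite{Wa} and Kreck \cite{Kr} dealt with a similar
situation by stabilizing: up to connected sums with $S^2\times S^2$,
4-manifolds with a given fundamental group are classified by bordism. We prove
a theorem of this kind for the Stein fillings of every contact 3-manifold. The
stabilization is Legendrian surgery.

Fix a surjection $\rho\colon\pi_1(Y)\to G$ onto a finitely presented group. A
Stein filling $W$ is a \emph{$G$-filling} if $\rho$ factors through the
surjection $\pi_1(Y)\to\pi_1(W)$. A \emph{$G$-link} is a Legendrian link
$\Lambda\subset Y$ whose components lie in $\ker\rho$. Attaching Stein handles
along $\Lambda$ turns $W$ into a $G$-filling $W_\Lambda$ of the surgered
manifold $Y_\Lambda$. If $G=\pi_1(W)$, the fundamental group does not change.
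The canonical spin$^c$ structures of two $G$-fillings $W,W'$ are both
identified along $Y$ with that of $\xi$, so we obtain a class
$$\delta(W,W')=[\,W\cup_Y-W'\,]\in\Omega_4^{\Spc}(BG).$$

\begin{theorem}\label{main}
For two $G$-fillings $W,W'$ of $(Y,\xi)$ the following are equivalent.
\begin{enumerate}
\item $\delta(W,W')=0$.
\item For some $G$-link $\Lambda$, the manifolds $W_\Lambda$ and $W'_\Lambda$
are diffeomorphic relative to the boundary.
\item After $W$ and $W'$ are replaced by equivalent fillings, there is a
$G$-link $\Lambda$ for which $W_\Lambda$ and $W'_\Lambda$ are equivalent Stein
fillings.
\end{enumerate}
\end{theorem}

In this case we say that $W$ and $W'$ are \emph{stably equivalent over $G$}.
The existence problem has a matching answer. Here $\xi$ need not be fillable,
or even tight.

\begin{theorem}\label{exist}
There is a $G$-link $\Lambda$ such that $Y_\Lambda$ has a $G$-filling if and
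only if $(Y,\xi,\rho)$ represents zero in $\Omega_3^{\Spc}(BG)$. In that case,
given $a_1,\dots,a_m\in\Omega_4^{\Spc}(BG)$, one can choose $\Lambda$ so that
$Y_\Lambda$ has $G$-fillings $W_0,\dots,W_m$ with fundamental group $G$ and
$\delta(W_i,W_0)=a_i$.
\end{theorem}

\begin{corollary}\label{cor}
Let $W,W'$ be $G$-fillings of $(Y,\xi)$.
\begin{enumerate}
\item[(a)] Suppose $H_2(G)=H_4(G)=0$, as holds for trivial, cyclic and free
groups. Then $W$ and $W'$ are stably equivalent over $G$ if and only if they
have the same Euler characteristic and signature.
\item[(b)] If $H_2(G)$ and $H_4(G)$ are finite, the $G$-fillings of a given
Euler characteristic fall into finitely many stable classes.
\item[(c)] If a homeomorphism $W\to W'$ fixes $Y$ and matches the spin$^c$
structures relative to $Y$, then $W$ and $W'$ are stably equivalent over their
common fundamental group.
\end{enumerate}
\end{corollary}

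So the difference between exotic fillings as in (c) can always be erased, at
the level of Stein structures and without changing $\pi_1$. On the other hand,
Theorem~\ref{exist} with $G=\Z^2$ or $\Z^4$ gives fillings with the same
fundamental group, Euler characteristic and signature that no $G$-link makes
equivalent. Our results are stable ones only. We have no bound on the size of
$\Lambda$, and we do not classify the fillings of $Y$ itself.

The closest earlier work is Auroux's stable classification of Lefschetz
fibrations \cite{Au}, which extends work of Kharlamov and Kulikov on braids.
For $G=1$, Theorem~\ref{main} is essentially a Stein version of his theorem.
His argument uses a presentation of the mapping class group and fiber sums
with a universal fibration. These sums kill the fundamental group, so the
argument says nothing about other $G$. We replace the presentation by a theorem
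of Galatius and Randal-Williams \cite{GRW}, and the universal fibration by Ore
localization. Bordism criteria for Stein fillability in dimensions at least
five are due to Bowden, Crowley and Stipsicz \cite{BCS}. They rely on an
h-principle that fails for Stein surfaces.

\section{Stable equivalence of Lefschetz fibrations}\label{second}

Surfaces are compact, connected and oriented, and mapping classes fix the
boundary pointwise. The right-handed Dehn twist along $c$ is $t_c$. We write
$\Omega_n$ for $\Omega_n^{\Spc}(BG)$.

\begin{definition}
A \emph{$G$-surface} is a surface $P$ with one boundary component, a base
point on $\partial P$, and a homomorphism $f\colon\pi_1(P)\to G$ with
$f(\partial P)=1$. The group of mapping classes $\varphi$ with
$f\circ\varphi_*=f$ is denoted by $\Gamma(P)$.
\end{definition}

\begin{remark}\label{double}
Any surface $S$ with a base point on $\partial S$ and a homomorphism
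$f\colon\pi_1(S)\to G$ can be enlarged to a $G$-surface by attaching
1-handles. Indeed, extend $f$ to the double of $S$ by the folding map, and
remove from the mirror copy a half-disk around the base point.
\end{remark}

Under boundary connected sum, the isomorphism classes of $G$-surfaces form a
countable commutative monoid. Choose a sequence $K_1,K_2,\dots$ in which every
class occurs infinitely often. Put $P_k=K_1\natural\cdots\natural K_k$, with
$P_0$ a disk. A $G$-surface that extends $P_k$ has the form $P_k\natural K$,
so it embeds in some $P_l$ relative to $P_k$. We may therefore enlarge $P_k$
in any way we like, and will do so without comment.

Let $\Gamma=\bigcup_k\Gamma(P_k)$. Let $\X$ be the union over $k$ of the sets
of isotopy classes of nonseparating simple closed curves in $P_k$ that lie in
$\ker f$. The twists $t_c$ with $c\in\X$ generate a normal subgroup $N$ of
$\Gamma$. Our first task is to identify it.

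\begin{lemma}\label{trans}
The group $N$ acts transitively on $\X$ and is perfect.
\end{lemma}

\begin{proof}
Let $c\in\X$ lie in $P_k$, and choose a simple based loop $d_0$ in $P_k$ that
crosses $c$ once. Add a genus one summand with a nonseparating simple based
loop $d_1$ satisfying $f(d_1)=f(d_0)^{-1}$. Add another genus one summand on
which $f$ is trivial, with standard curves $a,b$. We orient $d_0,d_1,a$ so that
their product is represented by a simple closed curve $d$. Then $d\in\X$, and
$d$ crosses each of $c$ and $b$ once. Curves $x,y$ that cross once satisfy
$t_xt_y(x)=y$, so $c$ and $b$ lie in one $N$-orbit. The same $b$ can be used
for any second curve $c'\in\X$ in $P_k$, which proves transitivity.

It follows that all the $t_c$ have the same class $t$ in $H_1(N)$. A genus
three summand with trivial $f$ contains a lantern whose seven curves are
nonseparating. Hence $4t=3t$, and $H_1(N)=0$.
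\end{proof}

\begin{lemma}\label{comm}
$N$ is the commutator subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
One inclusion follows from Lemma~\ref{trans}. For the other we use the
displacement trick familiar from homeomorphism groups. Let $P=P_k$, and
suppose that some $s\in N$ moves $P$ off itself, up to isotopy. For
$\varphi,\psi\in\Gamma(P)$ the class $s\varphi s^{-1}$ then commutes with
$\psi$, so $[\varphi,\psi]\in N$. It remains to construct $s$.

Draw $P$ as a disk $D$ with bands attached. Cutting $\partial D$ at the base
point orders the feet of the bands from left to right. Each band determines a
based loop, which runs straight to the left foot, over the band, and straight
back from the right foot. Call these bands \emph{active}, and consider the
following move.

Take an active band with feet $x<y$ and loop $\alpha$. Attach a new band with
feet $x'>x$ and $y'>y$, chosen so that $(x,x']$ and $(y,y']$ contain no foot of
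an active band. Let $\alpha'$ be its loop, and set $f(\alpha')=f(\alpha)$. Let
$c$ be the curve that runs over the old band from $x$ to $y$, near $\partial D$
to $y'$, over the new band to $x'$, and near $\partial D$ back to $x$. This
curve is simple, homologically nontrivial and in $\ker f$. It misses the loops
of the other active bands, and it crosses $\alpha$ once because the surface is
orientable. So one of $t_c^{\pm1}$ sends $\alpha$ to $\alpha'$ and fixes the
other active loops. Now declare the new band active in place of the old one.

The move preserves the order of the active feet, and it can carry a foot past
any number of inactive ones. Treat the active feet one at a time, from right to
left. Move each beyond all the original feet, shifting the other foot of its
band only slightly. At the end all active feet lie to the right of all original
feet. The active bands and the right part of $D$ then form a surface $P'$,
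which is disjoint from $P$ up to isotopy.

By Remark~\ref{double} all of this takes place in a $G$-surface, where the
curves $c$ belong to $\X$. The product $s$ of the twists sends the original
loops to the final active loops. The boundary of a disk with bands is a word in
these loops that depends only on the order of the feet. Therefore
$s(\partial P)=\partial P'$, and so $s(P)=P'$.
\end{proof}

Let $B$ be a closed oriented manifold of dimension one or two. A map
$B\to B\Gamma$ gives a bundle over $B$ with fiber some $P_k$. Cap the fibers
with $B\times D^2$ to obtain a closed manifold $E$. The homomorphism $f$
extends uniquely to $\pi_1(E)$ so as to be trivial on $\pi_1(B\times D^2)$.
The vertical tangent bundle $V$ is a complex line bundle, and together with any
spin structure on $B$ it defines a spin$^c$ structure on $E$ with $c_1=c_1(V)$.
Increasing $k$ replaces $E$ by its fiberwise connected sum with a product
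bundle. This does not change the bordism class, since $B$ bounds as a spin$^c$
manifold. We obtain homomorphisms
$$\tau_1\colon H_1(\Gamma)\to\Omega_3,\qquad \tau_2\colon H_2(N)\to\Omega_4 .$$
Define $e\colon\Omega_4\to\Z$ by $e=(c_1^2-3\sigma)/2$, where $\sigma$ is the
signature. We will compute $\tau_1$ and $\tau_2$ with the help of the following
observation.

\begin{lemma}\label{cofiber}
Let $T\to T'$ be a map of spectra with 3-connected cofiber $Q$. Assume that
$\pi_3T=0$ and that $\pi_4T\to\pi_4T'$ is injective. Then
$T\wedge BG_+\to T'\wedge BG_+$ is bijective on $\pi_3$, and on $\pi_4$ it is
injective with cokernel $\pi_4Q$.
\end{lemma}

\begin{proof}
By assumption $\pi_iT'\to\pi_iQ$ is onto for $i=4,5$. We have
$$\pi_4(Q\wedge BG_+)=\pi_4Q,\qquad
\pi_5(Q\wedge BG_+)=\pi_5Q\oplus(\pi_4Q\otimes H_1(G)),$$
and the last summand is generated by products of elements of $\pi_4Q$ with
loops in $BG$. So $\pi_i(T'\wedge BG_+)\to\pi_i(Q\wedge BG_+)$ is also onto for
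$i=4,5$. Now apply the long exact sequence.
\end{proof}

\begin{proposition}\label{homology}
The map $\tau_1$ is an isomorphism, and $\tau_2$ is an isomorphism onto
$\ker e$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the moduli space of oriented surfaces with one parametrized
boundary component and a map to $BG$ that is constant on the boundary. Then
$\mathcal M\simeq\coprod B\Gamma(P)$, the union being over the isomorphism
classes of $G$-surfaces. We apply \cite[Theorems A and B]{GRW}, which build on
\cite{GMTW}, to the tangential structure $BSO(2)\times BG\to BO(2)$. They say
that $\mathcal M$ is a homotopy commutative monoid and that the
Pontryagin--Thom construction gives a weak equivalence
$\Omega B\mathcal M\simeq\Omega^\infty(MTSO(2)\wedge BG_+)$. For a homotopy
commutative monoid, the telescope along a cofinal sequence of elements maps
acyclically to $\Omega B\mathcal M$ \cite{RW}. Hence there is an acyclic map
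$$B\Gamma\longrightarrow\Omega^\infty_0(MTSO(2)\wedge BG_+).$$
On $\pi_1$ it has perfect kernel and abelian image, so the kernel is
$[\Gamma,\Gamma]=N$. Put $T=\Sigma^2MTSO(2)$. Passing to the universal cover of
the target for the second formula, we get
$$H_1(\Gamma)\cong\pi_3(T\wedge BG_+),\qquad H_2(N)\cong\pi_4(T\wedge BG_+).$$

The spectrum $T$ is the Thom spectrum of the virtual complex bundle
$\mathbb C-L$ over $\mathbb{CP}^\infty$, where $L$ is the universal line
bundle. The classifying map $\mathbb{CP}^\infty\to B\Spc$ induces a map
$T\to M\Spc$. By the Pontryagin--Thom construction, this map induces $\tau_1$
and $\tau_2$ under the isomorphisms above. The classifying map is bijective on
$\pi_2$, while $\pi_3B\Spc=0$ and $\pi_4B\Spc=\Z$. By the Thom and Hurewicz
theorems the cofiber $Q$ of $T\to M\Spc$ is 3-connected with $\pi_4Q=\Z$.

Taking $G=1$ shows that $\pi_3T$ and $\pi_4T$ are the first two homology groups
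of the stable mapping class group. These are $0$ and $\Z$, and the signature is
nonzero on the latter \cite{Ha, KS}. So Lemma~\ref{cofiber} applies. Thus
$\tau_1$ is bijective, and $\tau_2$ is injective with cokernel $\Z$. A surface
bundle satisfies $3\sigma=p_1=c_1(V)^2$, so $e$ vanishes on the image of
$\tau_2$. As $e\neq0$, this image is $\ker e$.
\end{proof}

We now bring in singular fibers. Let $M$ be the monoid, and $A$ the group, with
generators $[c]$ for $c\in\X$ and relations
\begin{equation}\label{hur}
[c]\,[d]=[t_c(d)]\,[c].
\end{equation}
Two words are equal in $M$ exactly when they are related by Hurwitz moves on
some $P_k$. Sending $[c]$ to $t_c$ defines homomorphisms $u\mapsto\bar u$ from
$M$ and $A$ to $N$. The group $N$ acts on words letter by letter, and
\eqref{hur} implies
\begin{equation}\label{normal}
v\,u=u\cdot\bar u^{-1}(v)
\end{equation}
in both $M$ and $A$. In particular $C=\ker(A\to N)$ is central in $A$. The next
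lemma is of a type known for structure monoids of racks; compare \cite{JKV}.

\begin{lemma}\label{ore}
If $u,v\in M$ have the same image in $A$, then $uw=vw$ in $M$ for some
$w\in M$. Any finitely many elements of $A$ can be written as $u_iw^{-1}$ with
$u_i,w\in M$.
\end{lemma}

\begin{proof}
By \eqref{normal} any two elements of $M$ have a common right multiple. This
gives the second statement. Write $u\approx v$ if $uw=vw$ for some $w\in M$.
Common right multiples make this relation transitive. If $uw=vw$ and $y\in M$,
then
$$uy\cdot\bar y^{-1}(w)=uwy=vwy=vy\cdot\bar y^{-1}(w),$$
so $\approx$ is a congruence. The quotient $M/{\approx}$ has right cancellation
by definition. If $yu\approx yv$, then $\bar u=\bar v$, and \eqref{normal} gives
$uy'\approx vy'$ with $y'=\bar u^{-1}(y)$. So the quotient has left
cancellation too. By Ore's theorem it embeds in a group. The map from $M$ to
that group factors through $A$, and the first statement follows.
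\end{proof}

Let $F$ be the free group on $\X$, let $R=\ker(F\to N)$, and let
$\ell\colon F\to\Z$ be the exponent sum. A word $w\in R$ describes an achiral
Lefschetz fibration $E(w)\to S^2$, whose fibers we cap with a trivial disk
bundle as before (see \cite{GS} for achiral fibrations). The vanishing cycles
lie in $\ker f$, so $E(w)$ maps to $BG$. Away from the critical points, $V$ and
the spin structure of $S^2$ define a spin$^c$ structure. It extends uniquely
over the critical set, which has codimension four. Let $\beta(w)\in\Omega_4$ be
the resulting class. As above, it does not depend on $k$.

The following is the main result of this section. For $G=1$ the group $A$ is
the adjoint group of the Dehn quandle, studied by Nosaka \cite{No}.

\begin{proposition}\label{kernel}
The map $\beta$ induces an isomorphism $C\to\Omega_4$, and $e\circ\beta=\ell$.
\end{proposition}

\begin{proof}
Choose a cell structure on $BN$ whose 1-skeleton is the wedge of circles
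indexed by $\X$. Form a space $\mathcal B$ by attaching a new disk along each
of these circles. Consider a map to $\mathcal B$ from an oriented surface or
3-manifold, transverse to the centers of the new disks. Over the preimage of
$BN$ there is a surface bundle. Over the preimage of the disk labeled $c$ we
pull back the Lefschetz fibration with the single vanishing cycle $c$. The
total space has a spin$^c$ structure and a map to $BG$, defined as for $E(w)$.
Since $H_2$ agrees with oriented bordism in degree two, this gives a
homomorphism $H_2(\mathcal B)\to\Omega_4$. It restricts to $\tau_2$ on
$H_2(N)\subset H_2(\mathcal B)$.

By the relative Hurewicz theorem, $H_2(\mathcal B)=R/[F,R]$. Here a word $w$
corresponds to the sphere formed by a null-homotopy of $w$ in $BN$ and one in
the union of the new disks. So the homomorphism just constructed is $\beta$. By
Hopf's formula, the subgroup $H_2(N)$ is $(R\cap[F,F])/[F,R]$.

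Next we check that $\beta$ vanishes on the relator
$r=[c][d][c]^{-1}[t_c(d)]^{-1}$ of $A$. Take a tangle in the 3-ball made of two
arcs with one crossing. Its complement has free fundamental group, and we send
the two generating meridians to $t_c$ and $t_d$. The word read on the boundary
sphere is then the Wirtinger relator $r$. The corresponding fibration over the
ball is a null-bordism of $E(r)$. Hence $\beta$ descends to $C$.

In $F/[F,F]$ the relator $r$ becomes $[d]-[t_c(d)]$. By Lemma~\ref{trans} these
elements generate the kernel of $\ell$ on $F/[F,F]$. So every $z\in C$ with
$\ell(z)=0$ is represented by a word in $R\cap[F,F]$. Since $C$ is central,
$[F,F]\cap R$ maps to $C$ through its quotient $H_2(N)$. We thus have a
surjection $H_2(N)\to C\cap\ker\ell$ whose composite with $\beta$ is $\tau_2$.
By Proposition~\ref{homology}, $\beta$ maps $C\cap\ker\ell$ isomorphically onto
$\ker e$.

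It remains to find $\lambda\in C$ with $\ell(\lambda)=e(\beta(\lambda))=1$.
Take the lantern relator from the proof of Lemma~\ref{trans}, with four
positive and three negative letters. On the four-holed sphere, the four twists
describe the disk bundle $D_{-4}$ over $S^2$, and the three twists describe a
rational homology ball $B_2$ \cite{EG}. The section of $E(\lambda)$ has square
zero and $c_1$ vanishes on it. Surgery on it gives a spin$^c$ bordism to a
connected sum of $D_{-4}\cup-B_2$ with copies of $S^1\times S^3$. The class
$c_1$ takes the value $-2$ on the sphere of square $-4$. Hence $c_1^2=-1$ and
$\sigma=-1$, so $e=1$.
\end{proof}

\section{Stein structures and Legendrian surgery}\label{third}

We begin with the formal properties of $\delta$. The argument for the last one
goes back to Lisca and Mati\'c \cite{LM}.

\begin{lemma}\label{delta}
We have $\delta(W,W)=0$ and $\delta(W,W')+\delta(W',W'')=\delta(W,W'')$. The
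class $\delta(W,W')$ is unchanged if the same almost complex cobordism over
$BG$ is glued to $W$ and to $W'$. It depends only on the diffeomorphism types
of $W$ and $W'$ relative to $Y$.
\end{lemma}

\begin{proof}
The first three statements follow by using $W\times I$, $W'\times I$ and
$Z\times I$ as bordisms, where $Z$ is the glued cobordism. For the last one,
suppose that two Stein structures on one manifold $W$ both induce $\xi$.
Kronheimer and Mrowka \cite{KM} define an invariant $SW$ of $(W,\xi)$, which is
a function on the spin$^c$ structures relative to $\xi$. They prove that a
symplectic form $\omega$ filling $\xi$ satisfies
$SW(\mathfrak s_\omega)=\pm1$. They also prove that $SW(\mathfrak s)\neq0$
implies $[\omega]\cup(\mathfrak s-\mathfrak s_\omega)\geq0$, with equality only
for $\mathfrak s=\mathfrak s_\omega$. Our forms are exact, so the two relative
spin$^c$ structures coincide.
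\end{proof}

Let $P$ be a surface with nonempty boundary, and let $u$ be a positive word in
homologically nontrivial curves on $P$. Denote by $W(P,u)$ the corresponding
Lefschetz fibration over $D^2$. Its boundary carries the open book
$(P,\bar u)$. We collect what we need about these fibrations.

\begin{theorem}[\cite{AO, LP, GP, LVW, Gi, BHH}]\label{known}
\mbox{}
\begin{enumerate}
\item[(a)] $W(P,u)$ has a canonical homotopy class of Stein structures. These
structures, and the homotopies between them, can be chosen to induce any given
contact structure supported by $(P,\bar u)$. In particular, Hurwitz equivalent
words give equivalent fillings, by a homotopy that fixes the contact structure.
The almost complex structure is homotopic to one for which the fibers are
complex, and near the boundary this homotopy depends only on the open book.
\item[(b)] Let $P^+$ be obtained from $P$ by attaching 1-handles, and let $w$
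be a positive word in homologically nontrivial curves on $P^+$. For every
$\varphi$ there is a Stein cobordism $Z$ from $(P,\varphi)$ to
$(P^+,\varphi\bar w)$, with a 1-handle for each new handle of $P^+$ and a
2-handle for each letter of $w$. If $\bar u=\varphi$, then
$W(P,u)\cup Z=W(P^+,uw)$.
\item[(c)] Every Stein filling is equivalent to some $W(P,u)$, and positive
stabilization of $(P,u)$ preserves its equivalence class. Any two open books
supporting $(Y,\xi)$ become isotopic after positive stabilizations.
\end{enumerate}
\end{theorem}

Here and below we pass freely between Stein and Weinstein structures
\cite{CE}.

\begin{lemma}\label{compare}
If $u,v\in M$ are words on $P_k$ with $\bar u=\bar v$, then
$$\delta(W(P_k,u),W(P_k,v))=\beta(uv^{-1}).$$
\end{lemma}

\begin{proof}
Capping the fibers attaches a 2-handle $D^2\times D^2$ along the binding. The
map to $BG$ extends over this handle because $f(\partial P_k)=1$. By
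Theorem~\ref{known}(a) the almost complex structure extends too, with complex
fibers, and in the same way for $u$ and $v$. By Lemma~\ref{delta} we may
compute $\delta$ from the capped fibrations. Their union is $E(uv^{-1})$, with
the spin$^c$ structure defined by $V$ and the spin structure of the doubled
disk.
\end{proof}

The cobordisms of Theorem~\ref{known}(b) contain 1-handles. These can be
removed as follows.

\begin{lemma}\label{cancel}
Let $Z$ be a Stein cobordism built on $Y$ with 1- and 2-handles, and suppose
that $\rho$ has been extended over $Z$. Then one can attach further Stein
2-handles, along knots that are trivial in $G$, so that the result is Stein
homotopic to the trace of the surgery on a $G$-link in $Y$.
\end{lemma}

\begin{proof}
Work in the level set between the 1-handles and the 2-handles. For each
1-handle choose a Legendrian knot that runs over it once and misses the other
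1-handles. Since $\rho$ is onto, we can choose the knot to be trivial in $G$.
By general position these knots miss the attaching circles of the 2-handles, so
they survive to the top of $Z$. Stein handles attached along them cancel the
1-handles \cite[Chapter 12]{CE}. The remaining 2-handles are attached along a
Legendrian link in $Y$. Its components are null-homotopic in a cobordism over
which $\rho$ extends, so it is a $G$-link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{delta}. Assume (1).
By Theorem~\ref{known}(a) and (c), we may replace $W$ and $W'$ by equivalent
fillings $W(P,u)$ and $W(P,v)$ that induce the same open book on $(Y,\xi)$. Let
$f$ be the restriction of $\rho$ to the page $P$. The vanishing cycles are
null-homotopic in the respective $G$-fillings, so all letters of $u$ and $v$
lie in $\ker f$. Using Remark~\ref{double}, attach 1-handles to $P$ until it
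becomes some $P_k$. The letters stay homologically nontrivial, so now
$u,v\in M$ and $uv^{-1}\in C$.

By Lemmas~\ref{delta} and \ref{compare},
\begin{equation}\label{db}
\beta(uv^{-1})=\delta(W,W').
\end{equation}
This class is zero, so $u=v$ in $A$ by Proposition~\ref{kernel}.
Lemma~\ref{ore} gives $w\in M$ such that $uw$ and $vw$ are Hurwitz equivalent
on some $P_l$. Let $Z$ be the Stein cobordism from $(P,\bar u)$ to
$(P_l,\bar u\bar w)$. Then
$$W\cup Z=W(P_l,uw)\quad\text{and}\quad W'\cup Z=W(P_l,vw)$$
are equivalent, by a homotopy that fixes the contact structure on the boundary.
They therefore remain equivalent when the same handles are attached to both.
The homomorphism $f$ on $P_l$ extends $\rho$ over $Z$, and Lemma~\ref{cancel}
provides the $G$-link required in (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
The manifolds $Y$ and $Y_\Lambda$ have the same class in $\Omega_3$, so the
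condition is necessary. Conversely, suppose this class is zero. Choose a
supporting open book $(P,\varphi)$ with connected binding, and let $f$ be the
restriction of $\rho$ to $P$. Then $f\circ\varphi_*=f$. After enlarging $P$ to
some $P_k$ we have $\varphi\in\Gamma$. The 1-handles and the handle capping the
binding form a spin$^c$ bordism over $BG$ from $Y$ to the mapping torus of
$\varphi$ with closed fibers. Thus $\tau_1(\varphi)=0$. By
Proposition~\ref{homology} and Lemma~\ref{comm} we get $\varphi\in N$.

Lift $\varphi$ to $x\in A$. Put $z_0=1$ and $z_i=\beta^{-1}(a_i)\in C$. By
Lemma~\ref{ore} there are words $u_i,w\in M$, on some $P_l$, with
$z_ix=u_iw^{-1}$. Then $\bar u_i=\varphi\bar w$ for all $i$. So the manifolds
$W(P_l,u_i)$ fill the open book $(P_l,\varphi\bar w)$, which is reached from
$Y$ by a Stein cobordism over $BG$. By Lemma~\ref{compare},
$$\delta(W(P_l,u_i),W(P_l,u_0))=\beta(u_iu_0^{-1})=\beta(z_i)=a_i .$$
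Since $G$ is finitely presented, the kernel of the map from the fundamental
group of the common boundary to $G$ is normally generated by finitely many
Legendrian knots. Attaching handles along them gives all the fillings
fundamental group $G$. Finally apply Lemma~\ref{cancel}. Neither step changes
$\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In degrees $0,\dots,4$ the spin$^c$ bordism groups of a point are
$\Z,0,\Z,0,\Z^2$, and the last is detected by $\sigma$ and $c_1^2$. By the
Atiyah--Hirzebruch spectral sequence, the kernel of
$(e,\sigma)\colon\Omega_4\to\Z^2$ is therefore an extension of subquotients of
$H_2(G)$ and $H_4(G)$. Novikov additivity gives
$\sigma(\delta(W,W'))=\sigma(W)-\sigma(W')$. Formula \eqref{db} holds for any
two $G$-fillings, so Proposition~\ref{kernel} gives
$$e(\delta(W,W'))=\ell(u)-\ell(v)=\chi(W)-\chi(W').$$
This proves (a). It also proves (b), because
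$|\sigma(W)|\leq b_2(W)\leq\chi(W)+b_1(Y)$.

In (c) take $G=\pi_1(W)$. The manifold $W\cup-W'$ is homeomorphic to the double
of $W$, compatibly with the spin$^c$ structures and the maps to $BG$. So
$\delta(W,W')$ dies in topological spin$^c$ bordism. The cofiber of
$M\Spc\to M\mathrm{TopSpin}^c$ is 3-connected, because $\mathrm{Top}/O$ is
2-connected. The map is injective on $\pi_4$, because $\sigma$ and $c_1^2$ are
topological invariants. Lemma~\ref{cofiber} now shows that $\delta(W,W')=0$.
\end{proof}

\begin{remark}
The link in Theorem~\ref{main} depends on the two fillings. Since common
multiples exist in $M$, one link serves for any finite family. For infinite
families our proof gives no uniformity, and this suggests a possible substitute
for the finiteness conjecture of \cite{OS}.
\end{remark}

\begin{question}\label{uniform}
Given $(Y,\xi)$ and an integer $n$, is there a Legendrian link $\Lambda$ such
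that the manifolds $W_\Lambda$, for all Stein fillings $W$ with
$\chi(W)\leq n$, have only finitely many diffeomorphism types?
\end{question}

The fillings of \cite{OS} give some support for a positive answer. They are
$S_g(n)=W(P,u\cdot t_a^n(u))$, where $P$ has genus $g$ and one boundary
component, $\bar u$ is the boundary twist, and $a$ is a nonseparating curve. A
standard manipulation (compare \cite{Au}) treats all of them at once.

\begin{lemma}
After a Stein handle is attached along $a$, the fillings $S_g(n)$ are all
equivalent.
\end{lemma}

\begin{proof}
Put $v=t_a^n(u)$. The boundary twist $\bar v$ fixes $a$, so Hurwitz moves give
$v\,[a]=[a]\,v=t_a(v)\,[a]$. Hence the Hurwitz class of
$u\cdot t_a^n(u)\cdot[a]$ does not depend on $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact
Stein surfaces}, Geom. Topol. \textbf{5} (2001).

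\bibitem{AY} S. Akbulut and K. Yasui, \emph{Infinitely many small exotic Stein
fillings}, J. Symplectic Geom. \textbf{12} (2014).

\bibitem{AEMS} A. Akhmedov, J. Etnyre, T. Mark and I. Smith, \emph{A note on
Stein fillings of contact manifolds}, Math. Res. Lett. \textbf{15} (2008).

\bibitem{Au} D. Auroux, \emph{A stable classification of Lefschetz
fibrations}, Geom. Topol. \textbf{9} (2005), 203--217.

\bibitem{Ba} R. \.I. Baykur, \emph{Planar contact 3-manifolds with infinitely
many Stein fillings}, arXiv:2607.21303.

\bibitem{BV} R. \.I. Baykur and J. Van Horn-Morris, \emph{Families of contact
3-manifolds with arbitrarily large Stein fillings}, J. Differential Geom.
\textbf{101} (2015).

\bibitem{BCS} J. Bowden, D. Crowley and A. Stipsicz, \emph{The topology of
Stein fillable manifolds in high dimensions I}, Proc. Lond. Math. Soc.
\textbf{109} (2014).

\bibitem{BHH} J. Breen, K. Honda and Y. Huang, \emph{The Giroux correspondence
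in arbitrary dimensions}, arXiv:2307.02317.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and
back}, AMS Colloquium Publications \textbf{59}, 2012.

\bibitem{EG} H. Endo and Y. Gurtas, \emph{Lantern relations and rational
blowdowns}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The
homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009).

\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Monoids of moduli
spaces of manifolds}, Geom. Topol. \textbf{14} (2010), arXiv:0905.2855.

\bibitem{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois
vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002),
Vol. II.

\bibitem{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations
on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017).

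\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus},
Graduate Studies in Mathematics \textbf{20}, AMS, 1999.

\bibitem{Ha} J. Harer, \emph{The second homology group of the mapping class
group of an orientable surface}, Invent. Math. \textbf{72} (1983).

\bibitem{JKV} E. Jespers, \L. Kubat and A. Van Antwerpen, \emph{The structure
monoid and algebra of a non-degenerate set-theoretic solution of the
Yang--Baxter equation}, arXiv:1812.02026.

\bibitem{KS} M. Korkmaz and A. Stipsicz, \emph{The second homology groups of
mapping class groups of orientable surfaces}, Math. Proc. Cambridge Philos.
Soc. \textbf{134} (2003).

\bibitem{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149}
(1999).

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and contact
structures}, Invent. Math. \textbf{130} (1997).

\bibitem{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and
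Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997).

\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic
fillings of spinal open book decompositions I: Geometric constructions},
arXiv:1810.12017.

\bibitem{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with
boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001).

\bibitem{No} T. Nosaka, \emph{Central extensions of groups and adjoint groups
of quandles}, arXiv:1505.03077.

\bibitem{Oz} B. Ozbagci, \emph{Contact 3-manifolds with infinitely many
rational homology ball Stein fillings}, arXiv:2610.34381.

\bibitem{OS} B. Ozbagci and A. Stipsicz, \emph{Contact 3-manifolds with
infinitely many Stein fillings}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem{RW} O. Randal-Williams, \emph{`Group-completion', local coefficient
systems and perfection}, Q. J. Math. \textbf{64} (2013).

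\bibitem{Wa} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London
Math. Soc. \textbf{39} (1964).

\end{thebibliography}

\end{document}
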